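\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A Short Proof of the Extremal-Process Limit for the\\
Two-Type Cascading Branching Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Belloum's limit theorem for the extremal process and
the maximum of the critical two-type cascading branching Brownian motion. We
compare the type-2 population directly with a one-type process translated by
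$\log(\alpha t)/\sqrt2$, where $\alpha$ is the immigration rate. Jensen's
inequality moves all the immigration to a single time, and a heat-kernel
gradient bound turns it into a translation. Sharp F-KPP asymptotics,
Gibbs-measure limits and localization of the immigrants are not needed.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

In standard branching Brownian motion (BBM), particles follow independent
Brownian motions and split in two at rate one, starting from one particle at
the origin. Let $X_v(t)$, $v\in\calN_t$, be the positions at time $t$, and set
\[
M_t:=\max_{v\in\calN_t}X_v(t),\qquad
m_t:=\sqrt2t-\frac{3}{2\sqrt2}\log t,\qquad
\calE_t:=\sum_{v\in\calN_t}\delta_{X_v(t)-m_t}.
\]
We use three classical results on these objects. The first is the tail bound
\begin{equation}
\Pp(M_t>m_t+x)\le C(1+x_+)e^{-\sqrt2x},\qquad t\ge2,\ x\in\R.
\label{eq:tail}
\end{equation}
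It originates with Bramson \cite{Bramson78,Bramson83}; see
\cite[Corollary~10]{ABK12}, or \cite{Chataignier25} for a first-moment proof.
The second is the theorem of Lalley and Sellke \cite{LalleySellke87}. The
derivative martingale
$\sum_{v\in\calN_t}(\sqrt2t-X_v(t))e^{\sqrt2X_v(t)-2t}$ has an almost sure
limit $Z_\infty>0$, and for some $C^*>0$,
\begin{equation}
\lim_{t\to\infty}\Pp(M_t-m_t\le x)
=\E\left[\exp\{-C^*Z_\infty e^{-\sqrt2x}\}\right],\qquad x\in\R.
\label{eq:one-type-max}
\end{equation}
The third is due to A\"id\'ekon, Berestycki, Brunet and Shi \cite{ABBS13} and
to Arguin, Bovier and Kistler \cite[Theorem~2.1]{ABK13}. In law, for the vague
topology,
\begin{equation}
\calE_t\longrightarrow
\mathrm{DPPP}\big(C^*\sqrt2Z_\infty e^{-\sqrt2x}\dd x,\ \mathcal D\big).
\label{eq:one-type-process}
\end{equation}
Here $\mathcal D$ is the standard BBM decoration. The notation
$\mathrm{DPPP}(\mu,\mathcal D)$ stands for
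$\sum_i\sum_{d\in\mathcal D_i}\delta_{\xi_i+d}$, where $(\xi_i)$ is, given
$\mu$, a Poisson process of intensity $\mu$, and the $\mathcal D_i$ are
i.i.d.\ copies of $\mathcal D$, independent of $\mu$ and $(\xi_i)$.

In the two-type cascade, the type-$1$ particles form a standard BBM, and each
of them emits type-$2$ immigrants at rate $\alpha>0$. Every immigrant starts
an independent standard BBM of type $2$. Belloum \cite{Belloum} proved that
the type-$2$ population $\calN_t^2$ satisfies analogues of
\eqref{eq:one-type-max} and \eqref{eq:one-type-process} around
\[
m_t^{(2)}:=\sqrt2t-\frac1{2\sqrt2}\log t=m_t+\frac{\log t}{\sqrt2}.
\]

We deduce this theorem from \eqref{eq:tail}--\eqref{eq:one-type-process} in
two steps. First, the rate at which successful immigrants are born is almost a
martingale in the birth time. Jensen's inequality therefore places the cascade
between two systems in which immigration happens all at once, with total
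intensity $\alpha t$. Second, in such a system the factor $\alpha t$ acts as a
translation by $\log(\alpha t)/\sqrt2$. Neither step computes a limit: the
constant $C^*$, the variable $Z_\infty$ and the decoration are inherited from
the one-type theorems.

\subsection{Relation with previous work}

The model sits at the point where the three phases of Belloum and Mallein
\cite{BelloumMallein} meet. The proof in \cite{Belloum} localizes the relevant
immigrants in time and in height. It then establishes a uniform equivalent for
the F-KPP solution at diffusive distances from the front, and sums this
equivalent over the type-$1$ particles using the limit theorem for the critical
derivative Gibbs measure (see \cite{Madaule16,MaillardPain}). Ma and Ren
\cite{MaRen} use ingredients of the same kind to treat parameters that approach
this point as $t\to\infty$. An analytic route is given by Stavrianidi
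\cite{Stavrianidi}, who proves convergence to a traveling wave, with the exact
shift, for the associated F-KPP system with any number of types and step-like
initial data. That proof matches the wave with spectral asymptotics for a
linearized Dirichlet system. We use none of these asymptotic results.

Our tools, taken separately, are known. Like \cite{Belloum}, we start from the
Poisson formula of \cite[Corollary~4.3]{BelloumMallein}. The product martingale
is the one behind \cite{McKean75,LalleySellke87}. The exponential tilt of the
F-KPP equation is standard, see for instance \cite{HNRR13}.
Lemma~\ref{lem:additive} is the easy part of the Seneta--Heyde norming
\cite{AidekonShi14,BoutaudMaillard19}. The Jensen bounds for the time average
of a martingale are folklore in the study of convex order and Asian options,
see \cite{HPRY11}. For the \emph{limiting} extremal process, the link between
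superposition and translation was studied by Brunet and Derrida
\cite{BrunetDerrida11} and by Maillard \cite{Maillard13}. The contribution of
this note is to combine these tools into the finite-time comparison of
Propositions~\ref{prop:average} and~\ref{prop:shift}.

\subsection{Main theorem}

Let $Z_\infty$ be the derivative-martingale limit of the type-$1$ population,
and put
\[
\widehat\calE_t:=\sum_{v\in\calN_t^2}\delta_{X_v(t)-m_t^{(2)}},\qquad
\widehat\calE_\infty:=
\mathrm{DPPP}\big(\alpha C^*\sqrt2Z_\infty e^{-\sqrt2x}\dd x,\ \mathcal D\big).
\]

\begin{theorem}[Belloum {\cite[Theorem~1.1]{Belloum}}]
\label{thm:main}
As $t\to\infty$, $\widehat\calE_t\to\widehat\calE_\infty$ in law for the vague
topology. For all continuous $\phi\ge0$ with compact support,
\begin{equation}
\lim_{t\to\infty}\E\left[e^{-\langle\widehat\calE_t,\phi\rangle}\right]
=\E\left[\exp\left\{-\alpha C^*\sqrt2Z_\infty\int_\R e^{-\sqrt2z}
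\left(1-\E\big[e^{-\langle\mathcal D,\phi(\cdot+z)\rangle}\big]\right)\dd z
\right\}\right],
\label{eq:main-laplace}
\end{equation}
and for all $x\in\R$,
\begin{equation}
\lim_{t\to\infty}\Pp\left(\max_{v\in\calN_t^2}X_v(t)-m_t^{(2)}\le x\right)
=\E\left[\exp\{-\alpha C^*Z_\infty e^{-\sqrt2x}\}\right].
\label{eq:main-max}
\end{equation}
\end{theorem}

\subsection{Organization of the paper}

Sections~\ref{sec:model} and~\ref{sec:formulas} contain the notation and the
exact identities, and Section~\ref{sec:estimates} proves two rough estimates
for one-type BBM. The two steps described above are carried out in
Sections~\ref{sec:reduction} and~\ref{sec:proof}. Section~\ref{sec:discussion}
comments on the scope of the argument.

\section{Model and preliminary notation}
\label{sec:model}

The cascade starts with one type-$1$ particle at the origin, and immigrants are
born at the position of their parent. From now on $M_t$ and $\calE_t$ refer to
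the type-$1$ population $\calN_t^1$. Let $(\calF_s)$ be the filtration of the
type-$1$ BBM alone, which does not record the immigration times. For
$v\in\calN_s^1$ and $q\le s$, write $D_v(q):=\sqrt2q-X_v(q)$, where $X_v(q)$ is
the position of the ancestor of $v$ at time $q$. The letter $B$ denotes a
standard Brownian motion, and $G_qf(y):=\E[f(y+B_q)]$.

Fix $A>0$ and a Borel function $\phi:\R\to[0,\infty]$ that vanishes on
$(-\infty,-A]$. We allow the value $\infty$, with $e^{-\infty}=0$, so that one
argument covers both the point process and the maximum. Constants $C$ depend
only on $A$ and $\alpha$. Define
\[
u(r,z):=1-\E\Big[\exp\Big\{-\sum_{v\in\calN_r^1}\phi(X_v(r)-z)\Big\}\Big].
\]
By McKean's representation \cite{McKean75}, $u$ is the bounded mild solution of
\begin{equation}
\partial_ru=\tfrac12\partial_{zz}u+u-u^2,\qquad u(0,z)=1-e^{-\phi(-z)}.
\label{eq:fkpp}
\end{equation}
In particular, it is continuous on $(0,\infty)\times\R$. Given a horizon $t$,
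which we omit from the notation, set for $0\le s<t$
\[
S_s(z):=\sum_{v\in\calN_s^1}u\big(t-s,z-X_v(s)\big),\qquad
Q_s(z):=1-\prod_{v\in\calN_s^1}\Big(1-u\big(t-s,z-X_v(s)\big)\Big).
\]

To compare sums with products we use the following fact. For $\eta\in[0,1]$
and $y\ge0$,
\begin{equation}
(1-\eta)y\le x\le y\quad\Longrightarrow\quad0\le e^{-x}-e^{-y}\le\eta.
\label{eq:elementary}
\end{equation}
Indeed, $e^{-(1-\eta)y}\le\eta+(1-\eta)e^{-y}$ by convexity.

\section{Many-to-one and Poisson formulas}
\label{sec:formulas}

The many-to-one lemma, combined with Girsanov's theorem, states that for every
measurable path functional $f\ge0$,
\begin{equation}
\E\Big[\sum_{v\in\calN_s^1}e^{-\sqrt2D_v(s)}f\big((D_v(q))_{q\le s}\big)\Big]
=\E\big[f\big((B_q)_{q\le s}\big)\big].
\label{eq:many-to-one}
\end{equation}
In particular, $W_s:=\sum_{v\in\calN_s^1}e^{-\sqrt2D_v(s)}$ is a non-negative
martingale of mean one.

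\begin{lemma}[Poisson formula and product martingale]
\label{lem:identities}
For every $t>0$,
\begin{equation}
\E\left[e^{-\langle\widehat\calE_t,\phi\rangle}\right]
=\E\left[\exp\left\{-\alpha\int_0^tS_s(m_t^{(2)})\dd s\right\}\right].
\label{eq:poisson}
\end{equation}
For every $z\in\R$, the process $(Q_s(z))_{0\le s<t}$ is a right-continuous
martingale with values in $[0,1]$ and mean $u(t,z)$.
\end{lemma}

\begin{proof}
Given $\calF_t$, the birth times and places of the immigrants form a Poisson
process with intensity $\alpha\dd s\sum_{v\in\calN_s^1}\delta_{X_v(s)}$, and
its points are marked by independent standard BBMs. The Laplace formula for a
marked Poisson process gives \eqref{eq:poisson}. Next, the branching property
of the type-$1$ BBM gives
\[
1-Q_s(z)=\E\Big[\exp\Big\{-\sum_{v\in\calN_t^1}\phi(X_v(t)-z)\Big\}
\,\Big|\,\calF_s\Big].
\]
Right-continuity follows from the continuity of $u$.
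\end{proof}

\section{BBM estimates}
\label{sec:estimates}

Since $u(r,z)\le\Pp(M_r>z-A)$, the tail bound \eqref{eq:tail} gives
\begin{equation}
u(r,m_r+x)\le\min\big\{1,\ C(1+x_+)e^{-\sqrt2x}\big\},\qquad r\ge2,\ x\in\R.
\label{eq:u-tail}
\end{equation}

\begin{lemma}[Decay of the additive martingale]
\label{lem:additive}
The family $(\sqrt s\,W_s)_{s>0}$ is tight.
\end{lemma}

\begin{proof}
Let $a>0$. If $D_v(q)\le-a$ for some $v$ and $q$, then
$\sup_qW_q\ge e^{\sqrt2a}$. By Doob's inequality, this has probability at most
$e^{-\sqrt2a}$. By \eqref{eq:many-to-one}, the part of $W_s$ coming from
particles with $\min_{q\le s}D_v(q)>-a$ has mean
$\Pp(\min_{q\le s}B_q>-a)\le a/\sqrt s$. Hence
$\Pp(\sqrt s\,W_s>a^2)\le e^{-\sqrt2a}+1/a$.
\end{proof}

\begin{lemma}[Lipschitz bound for the tilted solution]
\label{lem:lipschitz}
Let $w(r,y):=e^{\sqrt2y}u(r,\sqrt2r+y)$. For $r\ge4$, the function
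$w(r,\cdot)$ is Lipschitz on $\R$ with constant at most $Cr^{-5/4}\log r$.
\end{lemma}

\begin{proof}
Put $g(r,y):=e^{\sqrt2y}u(r,\sqrt2r+y)^2$. In these variables \eqref{eq:fkpp}
reads $\partial_rw=\frac12\partial_{yy}w-g$, and Duhamel's formula for $u$
becomes
\begin{equation}
w(r,\cdot)=G_\tau w(r-\tau,\cdot)-\int_0^\tau G_q\,g(r-q,\cdot)\dd q,
\qquad0<\tau\le r.
\label{eq:duhamel}
\end{equation}
We first check that, for $r\ge2$,
\begin{equation}
\|g(r,\cdot)\|_\infty\le Cr^{-3/2},\qquad
\|w(r,\cdot)\|_\infty\le Cr^{-1}\log r.
\label{eq:sup}
\end{equation}
Write $\sqrt2r+y=m_r+x$, so that $e^{\sqrt2y}=r^{-3/2}e^{\sqrt2x}$. By
\eqref{eq:u-tail}, $e^{\sqrt2x}u(r,m_r+x)^2\le C$, which is the first bound.
Also by \eqref{eq:u-tail}, $w(r,y)\le Cr^{-3/2}(1+x_+)$, which gives the second
bound when $y\le A+\sqrt{2r\log r}$. For larger $y$, take $\tau=r$ in
\eqref{eq:duhamel}. Since $g\ge0$ and
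$w(0,\cdot)\le e^{\sqrt2A}\mathbf1_{(-\infty,A)}$, we get
$w(r,y)\le e^{\sqrt2A}\,\Pp(B_r>y-A)\le C/r$. This proves \eqref{eq:sup}.

Differentiating the Gaussian kernel shows that
$\|(G_qf)'\|_\infty\le q^{-1/2}\|f\|_\infty$ for bounded $f$. For $r\ge4$ and
$\tau\le r/2$, it follows from \eqref{eq:duhamel} and \eqref{eq:sup} that the
Lipschitz constant of $w(r,\cdot)$ is at most
\[
C\tau^{-1/2}r^{-1}\log r+C\tau^{1/2}r^{-3/2}.
\]
Choose $\tau=\sqrt r$.
\end{proof}

\section{Reduction to a single immigration time}
\label{sec:reduction}

Let $\sigma:=t^{9/10}$, and take $t$ so large that $2\sigma<t$. The quantity
$\E[\exp\{-\alpha tS_s(m_t^{(2)})\}]$ is the Laplace functional of a cascade in
which every type-$1$ particle emits a Poisson number of immigrants, with mean
$\alpha t$, at the single time $s$. We bound the true cascade by the cases
$s=\sigma$ and $s=t-\sigma$.

\begin{proposition}[Averaging over immigration times]
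\label{prop:average}
Write $S_s=S_s(m_t^{(2)})$. As $t\to\infty$,
\begin{equation}
\E\left[e^{-\alpha tS_\sigma}\right]-o(1)
\le\E\left[e^{-\alpha\int_0^tS_s\dd s}\right]
\le\E\left[e^{-\alpha tS_{t-\sigma}}\right]+o(1).
\label{eq:sandwich}
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:identities} and \eqref{eq:u-tail}, the martingale
$Q_s=Q_s(m_t^{(2)})$ has mean
\[
p_t:=u(t,m_t^{(2)})\le C\,\frac{\log t}{t}.
\]
Doob's inequality shows that $Q^*:=\sup_{s<t}Q_s\in[0,1]$ tends to zero in
probability, hence in mean. The union bound gives $Q_s\le S_s$, and
$1-Q_s\le e^{-S_s}\le(1+S_s)^{-1}$ gives $(1-Q_s)S_s\le Q_s$. Thus
\[
(1-Q^*)S_s\le Q_s\le S_s\qquad\text{for all }s<t.
\]
By \eqref{eq:elementary}, replacing $S$ with $Q$ changes each expectation in
\eqref{eq:sandwich} by at most $\E[Q^*]=o(1)$. So it is enough to prove
\eqref{eq:sandwich} for $Q$.

Let $\overline Q:=(t-2\sigma)^{-1}\int_\sigma^{t-\sigma}Q_s\dd s$. Then
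\[
\E\left|\int_0^tQ_s\dd s-t\overline Q\right|
=\E\left|\int_0^\sigma Q_s\dd s+\int_{t-\sigma}^tQ_s\dd s
-2\sigma\overline Q\right|\le4\sigma p_t\longrightarrow0,
\]
so we may also replace $\int_0^tQ_s\dd s$ with $t\overline Q$. Finally,
\[
\E\left[e^{-\alpha tQ_\sigma}\right]
\le\E\left[e^{-\alpha t\overline Q}\right]
\le\frac1{t-2\sigma}\int_\sigma^{t-\sigma}
\E\left[e^{-\alpha tQ_s}\right]\dd s
\le\E\left[e^{-\alpha tQ_{t-\sigma}}\right].
\]
These are three applications of Jensen's inequality: to
$Q_\sigma=\E[\overline Q\mid\calF_\sigma]$, to the time average defining
$\overline Q$, and to $Q_s=\E[Q_{t-\sigma}\mid\calF_s]$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

It remains to show that the two sides of \eqref{eq:sandwich} agree
asymptotically. Put $\theta:=(\log\alpha)/\sqrt2$.

\begin{proposition}[Single-time immigration as a translation]
\label{prop:shift}
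Let $s=s(t)\in[\sigma,t-\sigma]$. As $t\to\infty$,
\[
\E\left[e^{-\alpha tS_s(m_t^{(2)})}\right]=1-u(t,m_t-\theta)+o(1).
\]
\end{proposition}

\begin{proof}
Let $r:=t-s$ and $z:=m_t-\theta$.

\smallskip
\noindent\emph{Step 1: exchanging the factor $\alpha t$ for a translation.}
By the definition of $w$, for all $x\in\R$,
\[
e^{\sqrt2x}S_s(m_t+x)=t^{3/2}\sum_{v\in\calN_s^1}e^{-\sqrt2D_v(s)}\,
w\big(r,\ D_v(s)+m_t-\sqrt2t+x\big).
\]
By Lemma~\ref{lem:lipschitz}, this is a Lipschitz function of $x$ with constant
at most $Ct^{3/2}r^{-5/4}(\log t)W_s$. Its value at $x=(\log t)/\sqrt2$ is
$tS_s(m_t^{(2)})$, and its value at $x=-\theta$ is $S_s(z)/\alpha$. Since
$r,s\ge\sigma$, we obtain
\[
\big|\alpha tS_s(m_t^{(2)})-S_s(z)\big|
\le Ct^{3/2}\sigma^{-7/4}(\log t)^2\sqrt s\,W_s
=Ct^{-3/40}(\log t)^2\sqrt s\,W_s.
\]
The right side tends to zero in probability by Lemma~\ref{lem:additive}.
Therefore
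\begin{equation}
\E\left[e^{-\alpha tS_s(m_t^{(2)})}\right]=\E\left[e^{-S_s(z)}\right]+o(1).
\label{eq:step1}
\end{equation}

\smallskip
\noindent\emph{Step 2: returning to the product.}
Let $\eta:=\max_{v\in\calN_s^1}u(r,z-X_v(s))$. We have
\[
\min_{v\in\calN_s^1}\big(z-X_v(s)-m_r\big)
=\frac3{2\sqrt2}\log\frac{sr}t-\theta-(M_s-m_s).
\]
This tends to $+\infty$ in probability, because $sr/t\ge\sigma/2$ and
$(M_s-m_s)_+$ is tight by \eqref{eq:tail}. Hence $\eta\to0$ in probability by
\eqref{eq:u-tail}.

On $\{\eta<1\}$, put $H:=-\log(1-Q_s(z))$. Apply the inequalities
\[
(1-a)\log\frac1{1-a}\le a\le\log\frac1{1-a},\qquad0\le a<1,
\]
to each $a=u(r,z-X_v(s))$ and sum over $v$. This gives
$(1-\eta)H\le S_s(z)\le H$, so by \eqref{eq:elementary},
\[
\big|e^{-S_s(z)}-(1-Q_s(z))\big|\le\eta.
\]
The last bound is trivial on $\{\eta=1\}$. Since $\E[Q_s(z)]=u(t,z)$ and
$\E[\eta]\to0$, we conclude that $\E[e^{-S_s(z)}]=1-u(t,z)+o(1)$. Together with
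\eqref{eq:step1}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine \eqref{eq:poisson} with Proposition~\ref{prop:average}, and apply
Proposition~\ref{prop:shift} at $s=\sigma$ and at $s=t-\sigma$. By the
definition of $u$, the result is
\begin{equation}
\E\left[e^{-\langle\widehat\calE_t,\phi\rangle}\right]
=\E\left[e^{-\langle\calE_t,\phi(\cdot+\theta)\rangle}\right]+o(1)
\label{eq:comparison}
\end{equation}
for every Borel $\phi:\R\to[0,\infty]$ that vanishes on a left half-line.

Let $\phi\ge0$ be continuous with compact support. Translating the limit in
\eqref{eq:one-type-process} by $\theta$ multiplies the intensity of its centers
by $e^{\sqrt2\theta}=\alpha$ and leaves the decorations unchanged. So the right
side of \eqref{eq:comparison} tends to
$\E[e^{-\langle\widehat\calE_\infty,\phi\rangle}]$. By the Laplace formula for
marked Poisson processes, this is the right side of \eqref{eq:main-laplace}.
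Convergence of these Laplace functionals is equivalent to convergence in law
for the vague topology.

Now let $\phi$ equal $\infty$ on $(x,\infty)$ and $0$ elsewhere. With
$\max\emptyset=-\infty$, \eqref{eq:comparison} reads
\[
\Pp\left(\max_{v\in\calN_t^2}X_v(t)-m_t^{(2)}\le x\right)
=\Pp(M_t-m_t\le x-\theta)+o(1),
\]
and \eqref{eq:main-max} follows from \eqref{eq:one-type-max}.
\end{proof}

\section{Discussion}
\label{sec:discussion}

The comparison \eqref{eq:comparison} uses no asymptotic input other than the
upper bound \eqref{eq:tail}. Criticality enters through
Lemma~\ref{lem:identities}. Since the two types have the same dynamics, the
function $u$ that describes an immigrant family also defines a martingale for
the source.

Although the argument compares laws, it also yields joint convergence with the
type-$1$ variable $Z_\infty$, by a standard conditioning. Write the right side
of \eqref{eq:main-laplace} as $\E[e^{-\gamma Z_\infty}]$, and let
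$\mathcal G_R$ be the history of both types up to a fixed time $R$. By
\eqref{eq:u-tail}, the finitely many type-$2$ particles alive at time $R$
contribute nothing in the limit. Apply Theorem~\ref{thm:main} to the cascade
issued from each $v\in\calN_R^1$, noting that
$m_t^{(2)}-X_v(R)=m_{t-R}^{(2)}+D_v(R)+o(1)$. We have the usual decomposition
$Z_\infty=\sum_{v\in\calN_R^1}e^{-\sqrt2D_v(R)}Z_\infty^{(v)}$, where the
$Z_\infty^{(v)}$ are, given $\mathcal G_R$, independent copies of $Z_\infty$.
Hence, almost surely,
\[
\E\big[e^{-\langle\widehat\calE_t,\phi\rangle}\,\big|\,\mathcal G_R\big]
\longrightarrow\E\big[e^{-\gamma Z_\infty}\,\big|\,\mathcal G_R\big].
\]
Bounded functions of $Z_\infty$ can be approximated in $L^1$ by bounded
$\mathcal G_R$-measurable variables as $R\to\infty$. It follows that
$(\widehat\calE_t,Z_\infty)\to(\widehat\calE_\infty,Z_\infty)$ in law.

The proof does not describe where the successful immigrants are born. That
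information is not part of Theorem~\ref{thm:main}, and can be found in
\cite{Belloum}. Nor have we treated cascades with three or more types, for
which we refer to \cite{Stavrianidi}.

\end{document}
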